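\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corr}{Corollary}
\newtheorem{defi}{Definition}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbf}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}

\begin{document}
\title{Sum Capacity of Broadcast Channels with\\ One-Sided and Noisy Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two capacity theorems are proved for the two-receiver discrete memoryless broadcast channel with imperfect feedback. The first applies to every channel with noiseless feedback from one receiver and, as in Dueck's example, a common noiseless link. When the link rate exceeds a threshold that depends only on the alphabet sizes, the sum capacity is given exactly by a computable single-letter formula. It can lie strictly between the no-feedback capacity and the cut-set bound. The second theorem needs no link. It determines the sum capacity of the binary symmetric broadcast channel with crossover probabilities at most $p$ to within $O(p)$, uniformly over all noise levels on the two feedback links. For equal crossover probabilities, the gap to one bit is $p\log(1/p)+O(p)$ without feedback, $p\log\log(1/p)+O(p)$ with feedback from one receiver, and $\Theta(p)$ with feedback from both. Both converses follow from one outer bound, which holds for arbitrary generalized feedback. The coding scheme for the first theorem runs a private simultaneous messages protocol backwards.
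\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} a broadcast channel (BC) with generalized feedback, an input $X$ produces outputs $Y_1,Y_2$ at two receivers and a signal $S$ that returns to the transmitter. The model covers noiseless feedback from both receivers, feedback from only one, and feedback over noisy links. The basic question is what a given feedback signal is worth.

Feedback is worthless on a physically degraded BC \cite{ElG78}. It can help otherwise, as shown by Dueck \cite{Dueck80}, by Ozarow and Leung \cite{OL84} and Bhaskaran \cite{Bhas08} for Gaussian channels, and by Kramer \cite{Kramer03} for the binary symmetric BC. General single-letter achievable regions were found by Venkataramanan and Pradhan \cite{VP13} and by Shayevitz and Wigger \cite{SW13}. These and later schemes \cite{WW16,BW17} yield gains on many channels, some of them with one-sided or noisy feedback.

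Converses have lagged behind. The standard one \cite{OL84} gives one receiver both outputs. It holds under perfect feedback, and so cannot distinguish one feedback signal from another. Capacity is known for Dueck's channel and a generalization of it \cite{SW13}, for certain erasure channels \cite{GT09,LWV21}, and in cases where feedback does not help \cite{BW17,RPPW21}. Erasure models aside, every capacity result known to us equals either the no-feedback capacity or a bound that is valid under perfect feedback. In this paper we find sum capacities that are neither.

A small example shows the mechanism. The input is a word $T$ of $\nu$ bits. A fair coin selects one receiver, which gets $T$ intact. The other gets an independent uniform word, and neither knows which case has occurred. There is also a noiseless link to both receivers. Given two $\nu$-bit messages, the transmitter sends $T=W_1\oplus W_2$. Feedback from receiver~1 alone lets it identify a receiver that holds $T$, and it names that receiver with one bit on the link. It then sends $W_2$ on the link if it named receiver~1, and $W_1$ otherwise. Both receivers decode, so $2\nu$ message bits have cost $\nu+1$ link bits. The corrupted output was never repaired. The transmitter only decided, after the fact, whose output to rely on.

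Our contributions are as follows.
\begin{itemize}
\item We prove a single-letter bound on the sum rate of every BC with generalized feedback (Theorem~\ref{thm:outer}).
\item We show that the bound is the sum capacity whenever the transmitter learns one receiver's output and the channel includes a fast enough common link (Theorem~\ref{thm:link}). Nothing else is assumed about the channel law. As a consequence, we obtain the high-SNR sum capacity, up to $o(1)$, of every BC with bounded integer additive noise and one-sided feedback.
\item For the binary symmetric BC, with no link, we determine the sum capacity to within $O(p)$ for all pairs of feedback noise levels (Theorem~\ref{thm:bsc}). One-sided feedback is strictly worse than two-sided feedback for small $p$. This contrasts with the packet erasure BC, where the two are equivalent \cite{LWV21}.
\end{itemize}

Several ingredients come from earlier work. Describing one block during the next is the basic device of \cite{VP13,SW13}. The converse combines the usual Csisz\'ar sum argument for BCs \cite{Marton79,NE07} with a second use of that identity, in the manner of Gelfand and Pinsker \cite{GP80}. Its closest relative is the converse of Lapidoth and Wang \cite{LW13} for the semideterministic BC with noncausally known state. Lemma~\ref{lem:psm} is the protocol of Feige, Kilian and Naor \cite{FKN94}, applied to a randomized function.

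\emph{Notation}: Bold letters are vectors of length $n$. Logarithms are to base 2, $h$ is the binary entropy function, and $a\star b=a(1-b)+b(1-a)$. Typicality is as in \cite{EGK}, so a typical sequence contains no symbol of probability zero.

Section~\ref{sec:problem} states the results, and Section~\ref{sec:scheme} outlines the coding schemes. Section~\ref{sec:examples} evaluates the results in special cases. The proofs are in Section~\ref{sec:proof}, and Section~\ref{sec:conc} lists what remains open.

\section{Problem Statement and Main Results}\label{sec:problem}

A BC with generalized feedback is a memoryless channel $P_{Y_1Y_2S|X}$ on finite alphabets.

\begin{defi}
Let $W_0,W_1,W_2$ be independent uniform messages of rates $R_0,R_1,R_2$. In a code of length $n$, the input $X_i$ is a function of $(W_0,W_1,W_2,S^{i-1})$, and receiver $k$ estimates $(W_0,W_k)$ from $\mb Y_k$. A rate triple is achievable if some sequence of codes has vanishing average error probability. The sum capacity $C_\Sigma$ is the supremum of $R_0+R_1+R_2$ over achievable triples.

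A \emph{common link} of rate $L=\log|\mc X_0|$ is an additional input $X_0\in\mc X_0$ that both receivers observe without noise. The case $L=0$ means that there is no link.
\end{defi}

\begin{defi}
For the channel $P_{Y_1Y_2S|X}$, excluding any link, let
\begin{equation}\label{eq:Phi}
\Phi=\max\ \big[I(U;Y_2)+I(X;Y_1|U)-I(U;S|X)\big],
\end{equation}
where the maximum is over distributions $P_X\,P_{Y_1Y_2S|X}\,P_{U|XS}$.
\end{defi}

The bracket equals $H(Y_2)-H(S|X)$ plus the average over $u$ of a continuous function of $P_{XS|U=u}$. By the support lemma \cite{EGK}, it suffices to take $|\mc U|\le|\mc X||\mc S|$. Hence $\Phi$ is computable.

\begin{thm}\label{thm:outer}
For every BC with generalized feedback and a common link of rate $L\geq0$, we have $C_\Sigma\le L+\Phi$. The same holds with the receivers exchanged in \eqref{eq:Phi}.
\end{thm}

\begin{thm}\label{thm:link}
Suppose that $Y_1$ is a function of $(X,S)$. With a common link of rate $L$, every triple with
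\[
R_1\ge\log|\mc Y_1|+\log|\mc X|,\qquad R_2\ge|\mc Y_1|\log|\mc X|,\qquad R_0+R_1+R_2<L+\Phi
\]
is achievable. Consequently,
\[
C_\Sigma=L+\Phi\qquad\text{whenever}\qquad L>\log|\mc Y_1|+(|\mc Y_1|+1)\log|\mc X|.
\]
\end{thm}

The hypothesis holds when receiver 1 feeds back its output, whatever else is fed back. For one-sided feedback, $S=Y_1$, the chain rule turns \eqref{eq:Phi} into
\begin{equation}\label{eq:onesided}
\Phi=\max_{P_X,\;P_{U|XY_1}}\big[I(X;Y_1)+I(U;Y_2)-I(U;Y_1)\big].
\end{equation}

\begin{defi}
The \emph{binary symmetric BC with noisy feedback} is given by
\[
Y_k=X\oplus Z_k,\qquad S_k=Y_k\oplus N_k,\qquad S=(S_1,S_2).
\]
Here $Z_1,Z_2,N_1,N_2$ are independent Bernoulli variables with $\Pr(Z_k=1)=p_k\in(0,\frac12]$ and $\Pr(N_k=1)=\delta_k\in[0,\frac12]$. Thus $\delta_k=0$ is noiseless feedback from receiver $k$, and $\delta_k=\frac12$ is none.
\end{defi}

The transmitter sees the \emph{alarm} $E_k=X\oplus S_k=Z_k\oplus N_k$, which equals 1 with probability $a_k=p_k\star\delta_k$. Its posterior error probability $\pi_k(e)=\Pr(Z_k=1|E_k=e)$ is
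\[
\pi_k(1)=\frac{p_k(1-\delta_k)}{a_k},\qquad \pi_k(0)=\frac{p_k\delta_k}{1-a_k}.
\]
Define
\begin{equation}\label{eq:Lambda}
\Lambda=\min_{0\le\theta\le1}\ -\E\log\Big(\theta\,p_1^{\pi_1(E_1)}+(1-\theta)\,p_2^{\pi_2(E_2)}\Big).
\end{equation}

\begin{thm}\label{thm:bsc}
Consider this channel with no link, and let $p=\max\{p_1,p_2\}$. For all $p_1,p_2,\delta_1,\delta_2$,
\begin{equation}\label{eq:bscmain}
1-\Lambda-8p\ \le\ C_\Sigma\ \le\ 1-\Lambda+24p .
\end{equation}
Moreover, for each $\alpha\in(0,\frac12]$, every triple with
\begin{equation}\label{eq:bscregion}
\min\{R_1,R_2\}\ge h(\alpha),\qquad R_0+R_1+R_2<1-\Lambda-\Big(2+\log\frac1\alpha\Big)p
\end{equation}
is achievable.
\end{thm}

\textbf{\emph{Remarks}}:
\begin{enumerate}
\item Both capacity theorems describe more than one point. Theorem~\ref{thm:link} identifies the capacity region wherever both private rates exceed fixed thresholds. Theorem~\ref{thm:bsc} identifies it to within $O(p)$ wherever both private rates are bounded away from zero.
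\item The constants in \eqref{eq:bscmain} have not been optimized, and the statement is informative only for small $p$.
\end{enumerate}

\section{Coding Schemes}\label{sec:scheme}

Both schemes work in blocks. After each block, the transmitter forms a common description that lets each receiver compute its own message from its own output. The description is sent during the next block.

\emph{Binary symmetric channel}: We apply the opening example symbol by symbol. The input is a coarse codeword, decodable by both receivers, plus a biased word $\mb T$ whose linear hash is $W_1\oplus W_2$. After the block, the transmitter assigns each position to one receiver, trying to avoid that receiver's alarms. The assignment is drawn from a covering codebook, so it is cheap when alarms are rare. Each receiver then has to correct errors only in its own positions.

By linearity, the hash of $\mb T$ splits into two shares, one known to each receiver. One common word, $W_1$ plus the first share, therefore delivers both messages. The coarse codeword plays the part of the link. It is decoded with $\mb T$ treated as noise, so the channel errors reduce its rate by only $O(p)$.

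\emph{General channel}: Here no linear structure is available. The transmitter first arranges for receiver 2 to learn a quantized version $U$ of $(X,S)$. It then knows both of the effective outputs $Y_1$ and $U$.

In a private simultaneous messages protocol, two parties with common randomness $K$ send messages $A$ and $B$ that reveal a function of their inputs and nothing else. Let the inputs be $Y_1$ and $U$, and let the function be a sample of $X$ from its posterior distribution. We run this protocol backwards. The transmitter encodes its data as $A$ and $B$, and sends the $X$ that they determine. On learning $(Y_1,U)$, it announces a value of $K$ under which the parties would have produced exactly $A$ and $B$. Privacy makes this announcement shorter than the data by $I(X;Y_1,U)$ bits per symbol.

\section{Special Cases and Examples}\label{sec:examples}

\subsection{The Binary Symmetric Channel}

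Let $p_1=p_2=p$ and $\ell=\log(1/p)$. Without feedback, \eqref{eq:Lambda} gives $\Lambda=p\ell$, in agreement with $C_\Sigma=1-h(p)$. The following corollary is proved in Appendix~\ref{app:eval}.

\begin{corr}\label{cor:bsc}
Let $p\to0$, let $\delta\in[0,\frac12]$ depend arbitrarily on $p$, and put $a=p\star\delta$.
\begin{enumerate}
\item Suppose that only receiver 1 feeds back, with $\delta_1=\delta$, and that $a=o(p\ell)$. Then $1-C_\Sigma=a\log(p\ell/a)+O(a)$. In particular, noiseless one-sided feedback gives
\[
C_\Sigma=1-p\log\log\frac1p+O(p).
\]
\item If $\delta_1=\delta_2=\delta$, then
\[
1-C_\Sigma=2a\log\frac{2}{1+p^{\,p/a}}+O(p).
\]
\end{enumerate}
\end{corr}

The cut-set bound gives $1-C_\Sigma\ge2p(1-p)$ for any feedback. Two-sided feedback therefore has three regimes:
\[
1-C_\Sigma=\begin{cases}
\Theta(p), & \delta=O(p),\\
(2+o(1))\,\delta, & p\ll\delta\ll p\ell,\\
(1+o(1))\,p\ell, & \delta\gg p\ell .
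\end{cases}
\]
Feedback links that are as noisy as the forward channel still remove the leading term of the loss. That benefit disappears once $\delta/h(p)\to\infty$.

\subsection{Additive Noise at High SNR}

A common link need not be built into the model. It arises naturally when the input range is large compared with the noise.

\begin{corr}
Let $X\in\{0,\dots,q-1\}$, $Y_k=X+Z_k$ and $S=Y_1$, where $(Z_1,Z_2)$ has any fixed distribution on $\{0,\dots,w\}^2$. Let $\Phi_d$ be the value of \eqref{eq:onesided} for the input alphabet $\{0,\dots,d-1\}$. Then $c=\lim_{q\to\infty}(C_\Sigma-\log q)$ exists, and for every $d$,
\[
\Phi_d-\log(d+w)\le c\le\Phi_d-\log d .
\]
\end{corr}
\begin{IEEEproof}
Use inputs $X=(d+w)X_0+X'$ with $0\le X'<d$. Both receivers can read $X_0$, so it is a link of rate $\log\lfloor q/(d+w)\rfloor$. Theorem~\ref{thm:link} gives the lower bound on the limit inferior. Revealing $\lfloor X/d\rfloor$ to both receivers and applying Theorem~\ref{thm:outer} gives the upper bound on the limit superior. The two bounds meet as $d\to\infty$.
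\end{IEEEproof}

\subsection{Comparison with Earlier Bounds}

Without feedback, \eqref{eq:Phi} is the K\"orner--Marton sum-rate bound \cite{Marton79}. In general, with $Y=(Y_1,Y_2)$, the bracket in \eqref{eq:Phi} is at most
\[
I(U;Y)+I(X;Y|U)-I(U;Y|X)=I(X;Y).
\]
So $\Phi$ never exceeds the cut-set bound. If both outputs are functions of $(X,S)$, as in Dueck's channel, the choice $U=Y_2$ gives equality.

Both extremes can fail at once. For the binary symmetric BC with noiseless one-sided feedback, Theorem~\ref{thm:outer} and the proof of Theorem~\ref{thm:bsc} give $\Phi=1-p\log\log(1/p)+O(p)$. For small $p$, this is strictly between $1-h(p)$ and the cut-set value $1-\Theta(p)$. The Ozarow--Leung bound is also loose here, since it contains the two-sided capacity region and so permits a sum rate of $1-O(p)$. We have not determined whether the regions of \cite{VP13,SW13} attain our rates for some choice of auxiliary variables.

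\section{Proofs of the Theorems}\label{sec:proof}

\subsection{Preliminaries}

Properties 1--3 are standard \cite{EGK}. Each holds with probability tending to one, for suitably small and nested typicality parameters.

\textbf{Property 1} (covering): Let $\mb A$ be typical, and draw $2^{nR}$ codewords i.i.d.\ from $P_B$, independently of $\mb A$. If $R>I(A;B)$, some codeword is jointly typical with $\mb A$.

\textbf{Property 2} (conditional typicality): If $\mb A$ is typical and $\mb B$ is drawn from $\prod_i P_{B|A}(\cdot|A_i)$, then $(\mb A,\mb B)$ is typical.

\textbf{Property 3} (Wyner--Ziv coding): Let $(\mb A,\mb Y)$ be i.i.d., with $U-A-Y$ a Markov chain. At any rate above $I(U;A)-I(U;Y)$, an encoder that sees $\mb A$ can choose $\mb U$ jointly typical with $\mb A$ and convey it to a decoder that sees $\mb Y$.

\textbf{Property 4} (hashing): Let $(\mb A,\mb B)$ be i.i.d., let $r<H(A|B)$, and draw $g$ from a two-universal family of maps onto $nr$ bits. Then the expected total variation distance between $(g(\mb A),\mb B)$ and $(W,\mb B)$ tends to zero, where $W$ is uniform and independent of $\mb B$. This is the leftover hash lemma \cite{HILL99}, applied on the typical set.

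We use Property 4 as follows. Given a uniform message $W$ and an independent $\mb B$, the encoder draws $\mb A$ from its conditional distribution given $\mb B$ and $g(\mb A)=W$. At a cost of $o(1)$ in error probability, we may then assume that $(\mb A,\mb B)$ is i.i.d.\ and that $W=g(\mb A)$.

Both schemes use $M$ data blocks and one last block that carries only a description. Codebooks are drawn independently for each block. We let $n\to\infty$ and then $M\to\infty$. At the end, the codebooks and the encoder's randomness are fixed at values that do not increase the average error probability.

\subsection{Proof of Theorem \ref{thm:outer}}

For any sequences $\mb A,\mb B$ and any variable $J$, telescoping the terms $H(A^{i-1},B_i^n|J)$ gives
\begin{equation}\label{eq:tel}
H(\mb B|J)-H(\mb A|J)=\sum_{i=1}^n\big[H(B_i|J,A^{i-1},B_{i+1}^n)-H(A_i|J,A^{i-1},B_{i+1}^n)\big].
\end{equation}

First let $L=0$. Write $W=(W_0,W_1,W_2)$, $J=(W_0,W_2)$ and $O_i=(Y_{1,i},Y_{2,i},S_i)$. By Fano's inequality,
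\begin{align}
n(R_0+R_1+R_2)-o(n)&\le I(J;\mb Y_2)+I(W_1;\mb Y_1|J)\nonumber\\
&=H(\mb Y_2)+\big[H(\mb Y_1|J)-H(\mb Y_2|J)\big]-H(\mb Y_1|W).\label{eq:fano}
\end{align}
Let $U_i=(J,Y_2^{i-1},Y_{1,i+1}^n)$. By \eqref{eq:tel}, the bracket equals $\sum_i[H(Y_{1,i}|U_i)-H(Y_{2,i}|U_i)]$.

For the last term of \eqref{eq:fano}, apply \eqref{eq:tel} to $\mb O$ and $\mb Y_1$ given $W$. Let $\Gamma_i=(W,O^{i-1},Y_{1,i+1}^n)$, which determines $(X_i,U_i)$. Since $H(\mb O|W)=\sum_iH(O_i|X_i)$,
\begin{align*}
H(\mb Y_1|W)&=\sum_i\big[H(O_i|X_i)-H(O_i|\Gamma_i,Y_{1,i})\big]\\
&\ge\sum_i\big[H(O_i|X_i)-H(O_i|X_i,U_i,Y_{1,i})\big]\\
&=\sum_i\big[H(Y_{1,i}|X_i,U_i)+I(U_i;O_i|X_i)\big]\\
&\ge\sum_i\big[H(Y_{1,i}|X_i,U_i)+I(U_i;S_i|X_i)\big].
\end{align*}
Substituting, and using $H(\mb Y_2)\le\sum_iH(Y_{2,i})$, we bound \eqref{eq:fano} by
\[
\sum_i\big[I(U_i;Y_{2,i})+I(X_i;Y_{1,i}|U_i)-I(U_i;S_i|X_i)\big].
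\]
Later inputs depend on $O_i$ only through $S_i$. Hence $(Y_{1,i},Y_{2,i})$ is independent of $(W,O^{i-1},O_{i+1}^n)$ given $(X_i,S_i)$, and $U_i-(X_i,S_i)-(Y_{1,i},Y_{2,i})$ is a Markov chain. Each summand is therefore at most $\Phi$.

For $L>0$, apply this bound to the channel with input $(X_0,X)$ and outputs $(X_0,Y_k)$. Put $U'=(U,X_0)$. Since $X_0-X-(Y_1,Y_2,S)$ is a Markov chain, the bracket in \eqref{eq:Phi} for this channel equals
\[
H(X_0)+I(U;Y_2|X_0)+I(X;Y_1|U')-I(U';S|X).
\]
Now $I(U;Y_2|X_0)\le I(U';Y_2)$, and $U'$ is admissible in \eqref{eq:Phi}. So this is at most $L+\Phi$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:link}}

Fix a distribution attaining $\Phi$, and let $V=(V_1,V_2)=(Y_1,U)$. By the chain rule,
\begin{equation}\label{eq:Phi2}
\Phi=I(X;V)-\big[I(U;X,S)-I(U;Y_2)\big].
\end{equation}
Identify $\mc X$ with $\mathbb Z_q$ and $\mc Y_1$ with $\mathbb Z_m$. Let $A'\in\mathbb Z_m$ and $B=(B(j))_{j\in\mathbb Z_m}\in\mathbb Z_q^m$ be uniform, independent of each other and of $(X,Y_1,Y_2,S,U)$. Set
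\[
A''=B(A')-X,\qquad A=(A',A'').
\]

\begin{lem}\label{lem:psm}
The distribution of $(A,B,V)$ extends to a finite random variable $K$, independent of $V$, such that $A=f_1(K,V_1)$ and $B=f_2(K,V_2)$ for some functions $f_1,f_2$.
\end{lem}
\begin{IEEEproof}
By the functional representation lemma \cite{EGK}, we can write $X=f(V_1,V_2,\Omega)$ with $\Omega$ finite and independent of $V$. Extend $f$ arbitrarily to arguments of probability zero. Let $\rho\in\mathbb Z_m$ and $\mu\in\mathbb Z_q^m$ be uniform, independent of each other and of $(V,\Omega)$. Put $K=(\Omega,\rho,\mu)$ and
\[
A'=V_1+\rho,\qquad A''=\mu(A'),\qquad B(j)=\mu(j)+f(j-\rho,V_2,\Omega).
\]
Then $B(A')-A''=X$. For each value of $(V,\Omega)$, the map $(\rho,\mu)\mapsto(A',B)$ is a bijection. So $(A',B)$ is uniform and independent of $(X,V)$, and $(A,B,V)$ has the required distribution.
\end{IEEEproof}

Let $r_1=\log m+H(X)$ and $r_2=m\log q$. The lemma gives
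\begin{equation}\label{eq:Krate}
I(K;A,B,V)=I(K;A,B|V)=H(A,B|V)=r_1+r_2-I(X;V).
\end{equation}

\emph{Encoding}: The hypotheses give $R_k\ge r_k$. In each block, use a part of $W_2$ of rate $r_2$ as $\mb B$, and a part of $W_1$ of rate $\log m$ as $\mb A'$. Since $H(A''|A',B)=H(X)$, Property 4 lets us embed a further part of $W_1$, of rate $H(X)-\e$, as a hash of $\mb A''$. This step is omitted if $H(X)=0$. Send $X_i=B_i(A_i')-A_i''$. We may assume that $(\mb A,\mb B,\mb X,\mb Y_1,\mb Y_2,\mb S)$ is i.i.d.\ with the distribution above.

After the block, the transmitter knows $(\mb A,\mb B,\mb X,\mb S)$, and hence $\mb Y_1$. It performs two steps.
\begin{itemize}
\item It applies Property 3 with source $(\mb A,\mb B,\mb X,\mb S)$ and side information $\mb Y_2$. This selects $\mb U$ and an index of rate $I(U;X,S)-I(U;Y_2)+\e$. The tuple $(\mb A,\mb B,\mb V)$ is then typical.
\item It applies Property 1 to find a codeword $\mb K$ jointly typical with $(\mb A,\mb B,\mb V)$. The rate of its index is \eqref{eq:Krate} plus $\e$.
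\end{itemize}
During the next block, the link carries these two indices and all the remaining message bits.

\emph{Decoding}: Both receivers know $\mb K$. Joint typicality forces $A_i=f_1(K_i,Y_{1,i})$ and $B_i=f_2(K_i,U_i)$ for every $i$. So receiver 1 recovers $\mb A$. Receiver 2 recovers $\mb U$ and then $\mb B$. Together with the link, these give the messages.

\emph{Rates}: By \eqref{eq:Phi2} and \eqref{eq:Krate}, the two indices have total rate $r_1+r_2-\Phi+2\e$. The remaining message bits have rate at most $R_0+R_1+R_2-r_1-r_2+\e$. The link thus carries at most $R_0+R_1+R_2-\Phi+3\e$, which is below $L$ for small $\e$.

Finally, $\Phi\ge0$. So if $L$ exceeds the stated threshold, the admissible triples have sum rates arbitrarily close to $L+\Phi$. Theorem~\ref{thm:outer} gives the converse. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:bsc}: The Cost of Selection}

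Write $E=(E_1,E_2)$, $Z=(Z_1,Z_2)$, $\ell_k=\log(1/p_k)$ and $\gamma_k=\ell_k\pi_k(E_k)$. The argument of the logarithm in \eqref{eq:Lambda} is $\theta2^{-\gamma_1}+(1-\theta)2^{-\gamma_2}$. Taking $\theta\in\{0,1\}$ shows that $0\le\Lambda\le p_k\ell_k\le h(p_k)$ for both $k$.

A \emph{selector} is a variable $F\in\{1,2\}$ such that $F-E-Z$ is a Markov chain. Its cost is
\[
\mc J(F)=I(F;E)+H(Z_F|F).
\]

\begin{lem}\label{lem:sel}
Every selector has $\mc J(F)\ge\Lambda-2p$, and some selector has $\mc J(F)\le\Lambda+2p$. Moreover, $\Lambda\le4\max\{a_1,a_2\}$.
\end{lem}
\begin{IEEEproof}
Let $\theta_k=\Pr(F=k)$ and $\eta_k=\Pr(Z_k=1|F=k)$, with $\eta_k=0$ if $\theta_k=0$. Then $H(Z_F|F)=\sum_k\theta_kh(\eta_k)$.

\emph{Lower bound.} If $\eta_2>\frac12$, then $\theta_2\le2p$ and
\[
\mc J(F)\ge I(F;Z_1)+\theta_1H(Z_1|F=1)\ge h(p_1)-\theta_2\ge\Lambda-2p.
\]
The case $\eta_1>\frac12$ is symmetric, so assume that $\eta_1,\eta_2\le\frac12$.

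If $\eta_2>p_2$, replace $P_{F|E}$ by $P_{F|E_1}$. This preserves $\theta_1,\theta_2,\eta_1$, lowers $\eta_2$ to $p_2$, and does not increase $I(F;E)$. If then $\eta_1>p_1$, make the symmetric replacement. We may therefore assume that $\eta_k\le p_k$, so that $h(\eta_k)\ge\eta_k\ell_k$. By the log-sum inequality,
\[
\mc J(F)\ge I(F;E)+\E\gamma_F=\E\log\frac{P(F|E)}{\theta_F2^{-\gamma_F}}\ge-\E\log\sum_k\theta_k2^{-\gamma_k}\ge\Lambda .
\]

\emph{Upper bound.} Let $(\theta_1^*,\theta_2^*)=(\theta,1-\theta)$ attain \eqref{eq:Lambda}, and take $P(k|E)$ proportional to $\theta_k^*2^{-\gamma_k}$. Then
\[
I(F;E)+\E\gamma_F\le\E\log\frac{P(F|E)}{\theta^*_F2^{-\gamma_F}}=\Lambda.
\]
Bounding $h(\eta_k)$ by the cross-entropy with Bernoulli$(p_k)$ gives $H(Z_F|F)\le\E\gamma_F-\log(1-p)\le\E\gamma_F+2p$.

\emph{Bound on $\Lambda$.} Say $a_2\ge a_1$, and take $\theta=\frac12$. The integrand in \eqref{eq:Lambda} is at most both $\max_k\gamma_k$ and $1+\min_k\gamma_k$. Note that $p_k\ell_k\le0.54$. If $E_k=0$, then $\gamma_k\le2p_k\ell_k\delta_k\le1.08a_2$. If $E_2=1$, then $\gamma_2\le0.54/a_2$. Separating the cases of zero, one and two alarms, we get $\Lambda\le(a_1+a_2)+1.08a_2+0.54a_1\le4a_2$.
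\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:bsc}: Achievability}

Fix a triple satisfying \eqref{eq:bscregion} and a selector with $\mc J(F)\le\Lambda+2p$. Let $r=h(\alpha)-\e$.

\emph{Codebooks}: Draw a coarse codebook of $2^{nR_c}$ uniform binary words, and a selector codebook of rate $I(F;E)+\e$ from $P_F$. Draw uniform binary matrices $G,G_1,G_2$ with $n$ columns. The matrix $G$ has $nr$ rows, and $G_k$ has $n(\theta_kh(\eta_k)+\e)$ rows.

\emph{Encoding}: In each block, take $nr$ bits $w_1$ from $W_1$ and $nr$ bits $w_2$ from $W_2$. Use Property 4 to draw a Bernoulli$(\alpha)$ word $\mb T$ with $G\mb T=w_1\oplus w_2$. Send $\mb X=\mb C\oplus\mb T$. The coarse codeword $\mb C$ carries the block's other message bits and the description of the preceding block.

After the block, choose a selector codeword $\mb F$ jointly typical with $\mb E$. Let $\mb T^{(k)}$ agree with $\mb T$ where $F_i=k$, and be zero elsewhere. The description consists of the index of $\mb F$, the syndromes $G_1\mb T^{(1)}$ and $G_2\mb T^{(2)}$, and the word
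\begin{equation}\label{eq:key}
w^*=w_1\oplus G\mb T^{(1)}=w_2\oplus G\mb T^{(2)}.
\end{equation}
The two expressions agree because $\mb T^{(1)}\oplus\mb T^{(2)}=\mb T$. The coarse rate is
\[
R_c=(R_0+R_1+R_2-2r)+r+\mc J(F)+3\e .
\]

\emph{Decoding}: Receiver $k$ sees $\mb C$ through the i.i.d.\ noise $\mb T\oplus\mb Z_k$, which is independent of the coarse codebook and its index. Both receivers therefore decode $\mb C$ if $R_c<1-h(\alpha\star p)$. By concavity, $h(\alpha\star p)\le h(\alpha)+p\log(1/\alpha)$. So \eqref{eq:bscregion} implies this condition for small $\e$.

Receiver $k$ now has $\mb T\oplus\mb Z_k$ and, one block later, the description. Define $\mb Z^{(k)}$ from $\mb Z_k$ as $\mb T^{(k)}$ was defined from $\mb T$. The receiver can compute $G_k\mb Z^{(k)}$. By Property 2, $(\mb F,\mb Z^{(k)})$ is typical with high probability. Given $\mb F$, there are at most $2^{n(\theta_kh(\eta_k)+\e/2)}$ typical candidates for $\mb Z^{(k)}$. The probability that a wrong one has the same syndrome is at most $2^{-n\e/2}$. Receiver $k$ thus recovers $\mb T^{(k)}$, and obtains $w_k$ from \eqref{eq:key}. This proves that the triples \eqref{eq:bscregion} are achievable.

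If $p<1/64$, take $\alpha=1/16$. Then $2h(\alpha)<0.68<1-\Lambda-6p$, so $C_\Sigma\ge1-\Lambda-6p$. If $p\ge1/64$, then $C_\Sigma\ge1-h(p)\ge1-8p$. This gives the lower bound in \eqref{eq:bscmain}.

\subsection{Proof of Theorem \ref{thm:bsc}: Converse}

We extract a selector from an arbitrary auxiliary variable $U$ in \eqref{eq:Phi}. The difficulty is that $X$ and the noises can be dependent given $U$. The next lemma, proved in Appendix~\ref{app:binary}, allows for this.

\begin{lem}\label{lem:binary}
Let $X,Z_1,Z_2$ be binary with any joint distribution, and suppose that $\beta=\Pr(X=1)\le\frac12$. Let $Y_k=X\oplus Z_k$ and $t_2=\Pr(X=1,Z_2=1)$. There is a function $F\in\{1,2\}$ of $X$ such that
\[
H(Y_2)-I(X;Y_1)\ge H(Z_F|X)-t_2\log\frac1\beta-8\big[\Pr(Z_1=1)+\Pr(Z_2=1)\big],
\]
where $t_2\log(1/\beta)=0$ if $\beta=0$.
\end{lem}

Label the receivers so that $a_2\ge a_1$, and fix a distribution attaining $\Phi$. The pair $(E,Z)$ is independent of $X$, and $(X,S)$ is equivalent to $(X,E)$. Hence $(U,X)-E-Z$ is a Markov chain, and $I(U;S|X)=I(U,X;E)$. Since $H(Y_2)\le1$,
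\begin{equation}\label{eq:loss}
1-\Phi\ge H(Y_2|U)-I(X;Y_1|U)+I(U,X;E).
\end{equation}

Apply Lemma~\ref{lem:binary} conditionally on each $U=u$. If necessary, complement $X$ so that the less likely input $x_u$ plays the role of 1. This defines $F$ as a function of $(U,X)$, so $F$ is a selector.

We next bound $t_2\log(1/\beta)$ for a fixed $u$ with $\beta>0$. Let $Q$ be the distribution of $E$ given $(U,X)=(u,x_u)$, so that $t_2=\beta\,\E_Q\pi_2(E_2)$. Let $\kappa=\max_e\pi_2(e)=\pi_2(1)$, which is at most $\min\{1,p_2/a_2\}$. Convexity gives $(1/\beta)^{\pi_2/\kappa}\le1+\pi_2/(\kappa\beta)$. The inequality $\E_Qg\le D(Q\|P_E)+\log\E_{P_E}2^g$, with $g=(\pi_2/\kappa)\log(1/\beta)$, then yields
\[
t_2\log\frac1\beta\le\kappa\beta D(Q\|P_E)+\kappa\beta\log\Big(1+\frac{p_2}{\kappa\beta}\Big)\le\kappa\beta D(Q\|P_E)+p\log e .
\]
The average of $\beta D(Q\|P_E)$ over $u$ is at most $I(U,X;E)$. So \eqref{eq:loss} gives
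\begin{equation}\label{eq:loss2}
1-\Phi\ge(1-\kappa)\big[H(Z_F|U,X)+I(U,X;E)\big]-18p .
\end{equation}

Since $F$ is a function of $(U,X)$ and $(U,X)-E-Z$ is a Markov chain,
\[
I(U,X;E)=I(F;E)+I(U,X;E,Z|F)\ge I(F;E)+H(Z_F|F)-H(Z_F|U,X).
\]
The bracket in \eqref{eq:loss2} is therefore at least $\mc J(F)$. By Lemma~\ref{lem:sel}, $\mc J(F)\ge\Lambda-2p$ and $\kappa\Lambda\le(p_2/a_2)\,4a_2\le4p$. Hence $1-\Phi\ge\Lambda-24p$, and Theorem~\ref{thm:outer} completes the proof. \hfill$\blacksquare$

\section{Conclusion}\label{sec:conc}

A single outer bound accounts for the value of imperfect feedback in two settings. It is exact for every channel with one-sided feedback and a fast common link. It is accurate to $O(p)$ for the binary symmetric BC at all levels of feedback noise.

We have not found the capacity region of the general BC with feedback, and three gaps remain. First, Theorem~\ref{thm:link} does not cover slow links or the corners of the region, and its threshold is not sharp: Dueck's channel needs a link of only one bit. Second, Theorem~\ref{thm:bsc} does not identify the coefficient of $p$, so under noiseless two-sided feedback it gives only the order of the loss. Third, dropping the assumption that one output is known to the transmitter would include the BC without feedback, for which Marton's region has been shown to be suboptimal \cite{HLL26}.

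\appendices

\section{Proof of Lemma \ref{lem:binary}}\label{app:binary}

Let $s_k=\Pr(X=0,Z_k=1)$, $t_k=\Pr(X=1,Z_k=1)$, $s=\min\{s_1,s_2\}$ and $\lambda=\log e$. Terms with a zero coefficient are read as zero. Set $F=1$ when $X=1$. When $X=0$, let $F$ be an index with $s_F=s$.

If $\max\{s_1,s_2\}>\frac14$, the left side of the claim is at least $-1$ and the right side is at most $-1$. So assume that $s_1,s_2\le\frac14$. From $h(x)\le x\log(1/x)+\lambda x$ we get
\begin{equation}\label{eq:A1}
H(Z_F|X)\le s\log\frac1s+t_1\log\frac1{t_1}+\lambda(s_2+t_1).
\end{equation}
We write $H(Y_2)-I(X;Y_1)=H(X|Y_1)+[H(Y_2)-h(\beta)]$ and bound the two parts.

For the first part, $\Pr(Y_1=1)=\beta+s_1-t_1\ge s_1$ and $\Pr(Y_1=0)\ge\frac14$. Keep only the terms of $H(X|Y_1)$ with $X\ne Y_1$. This gives
\begin{align}
H(X|Y_1)&\ge s_1\log\frac{\beta+s_1-t_1}{s_1}+t_1\log\frac1{4t_1}\nonumber\\
&\ge s\log\frac{\beta+s}{s}+t_1\log\frac1{t_1}-(2+\lambda)t_1.\label{eq:A2}
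\end{align}
The second step uses $s_1\log\frac{\beta+s_1}{\beta+s_1-t_1}\le\lambda t_1$ and the fact that $x\log(1+\beta/x)$ is nondecreasing in $x$.

For the second part, let $\sigma=\beta+s_2\le\frac34$. Concavity of $h$ gives
\[
H(Y_2)=h(\sigma-t_2)\ge h(\sigma)-t_2\frac{h(\sigma)}{\sigma}\ge h(\sigma)-t_2\log\frac1\beta-\lambda t_2,
\]
and also
\[
h(\sigma)-h(\beta)\ge s_2h'(\sigma)\ge s_2\log\frac1{\beta+s_2}-2s_2 .
\]
The function $x\log\frac1{\beta+x}+\lambda x$ is nondecreasing for $\beta+x\le1$. Hence
\begin{equation}\label{eq:A3}
H(Y_2)-h(\beta)\ge s\log\frac1{\beta+s}-t_2\log\frac1\beta-(2+\lambda)s_2-\lambda t_2 .
\end{equation}
When \eqref{eq:A2} and \eqref{eq:A3} are added, their first terms sum to $s\log(1/s)$. Comparing with \eqref{eq:A1} and using $2+2\lambda<8$ proves the lemma. \hfill$\blacksquare$

\section{Proof of Corollary \ref{cor:bsc}}\label{app:eval}

By Theorem~\ref{thm:bsc}, it suffices to evaluate $\Lambda$. Let $x=p\ell/a$. On a feedback link with noise level $\delta$, we have $\gamma_k=x(1-\delta)$ when $E_k=1$, and $\gamma_k\le2p\ell\delta$ when $E_k=0$. The integrand in \eqref{eq:Lambda} is 1-Lipschitz in each $\gamma_k$.

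\emph{Part 1.} Here $\gamma_2=p\ell$ and $x\to\infty$. Replacing $\gamma_1$ by zero when $E_1=0$ changes $\Lambda$ by $o(a)$. With $t=1-\theta$, the objective becomes
\[
f(t)=-(1-a)\log\big(1-t(1-p^p)\big)-a\log\big((1-t)2^{-x(1-\delta)}+tp^p\big).
\]
Since $(1-p^p)\log e\sim p\ell=ax$, we have $f(1/x)\le a\log x+O(a)$. For the other direction, let $y=t+2^{-x/2}$. For small $p$ and all $t$,
\[
f(t)\ge\frac{axt}{2}-a\log y=a\log\frac x2+a\Big(\frac{xy}2-\log\frac{xy}2\Big)-\frac{ax}{2}2^{-x/2}\ge a\log x-O(a).
\]
As $p\le a$, the $O(p)$ term of Theorem~\ref{thm:bsc} is absorbed in $O(a)$.

\emph{Part 2.} The objective is convex in $\theta$ and symmetric about $\frac12$. So $\Lambda=\E\psi(\gamma_1,\gamma_2)$, where
\[
\psi(y,z)=-\log\frac{2^{-y}+2^{-z}}2,\qquad 0\le\frac{y+z}2-\psi(y,z)\le(y-z)^2 .
\]
The claim is that $\Lambda=2a\psi(x,0)+O(p)$.

Suppose first that $\delta\le1/\ell$. Replacing each $\gamma_k$ by $xE_k$ changes $\Lambda$ by $O(p\ell\delta)=O(p)$. The result is $2a(1-a)\psi(x,0)+a^2x$. This differs from $2a\psi(x,0)$ by at most $a^2x\le(p+\delta)p\ell=O(p)$.

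Now suppose that $\delta>1/\ell$. Then $0\le\gamma_k\le x\le p\ell^2$ and $\E\gamma_k=p\ell$. So $\Lambda$ and $2a\psi(x,0)$ both equal $p\ell-O(p^2\ell^3)$. \hfill$\blacksquare$

\end{document}
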